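\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\Pz}{\mathbb P_0}
\newcommand{\Po}{\mathbb P_1}
\newcommand{\K}{\mathcal K}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[Wave structure and fluid approximation of the 1D Boltzmann equation]
{A short proof of the wave structure and Navier--Stokes approximation for the 1D Boltzmann equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Wang and Wu recently found the pointwise wave structure of small localized solutions of the one-dimensional cutoff Boltzmann equation for Maxwellian molecules and hard potentials. They also showed that the macroscopic part approaches the nonlinear compressible Navier--Stokes solution in $L^1_x$ at every rate slower than $t^{-1/2}$. We give a short proof of both theorems, under a weaker velocity weight on the data. The fluid approximation comes from one contraction around the Navier--Stokes solution and needs no cancellation between waves. The cancellation needed for the wave structure comes from one identity for the scaling vector field. No Mixture Lemma, artificial viscosity or earlier pointwise estimate is used.
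\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We study plane-wave solutions of the Boltzmann equation near the Maxwellian $\mathcal M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. The collision kernel is $|\xi-\xi_*|^\gamma B_0(\vartheta)$, where $0\le\gamma<1$ and $0<B_0(\vartheta)\le C|\cos\vartheta|$. If the distribution function is $\mathcal M+\sqrt{\mathcal M}f$, then
\begin{equation}\label{BE}
 \pa_tf+\xi^1\pa_xf=Lf+\Gamma(f,f),\qquad f|_{t=0}=\eps f_0,\qquad (t,x,\xi)\in\R^+\times\R\times\R^3 .
\end{equation}
Here $Lf=2\Gamma(\sqrt{\mathcal M},f)$ and, with primes denoting post-collisional velocities,
\begin{equation}\label{Gamma}
 \Gamma(g,h)=\frac12\int_{\R^3\times S^2}|\xi-\xi_*|^\gamma B_0(\vartheta)\sqrt{\mathcal M(\xi_*)}\,
 \big(g'_*h'+g'h'_*-g_*h-gh_*\big)\,d\xi_*\,d\Omega .
\end{equation}
All functions are even in $\xi^2$ and in $\xi^3$. In this class $\operatorname{Ker}L$ is spanned by $\sqrt{\mathcal M}$, $\xi^1\sqrt{\mathcal M}$ and $|\xi|^2\sqrt{\mathcal M}$. Let $\Pz$ be the orthogonal projection of $L^2_\xi$ onto $\operatorname{Ker}L$, and let $\Po=I-\Pz$. We take a real orthonormal basis $E_1,E_2,E_3$ of $\operatorname{Ker}L$ with
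\[
 \Pz\xi^1E_j=\la_jE_j,\qquad (\la_1,\la_2,\la_3)=\big(-\sqrt{5/3},\,0,\,\sqrt{5/3}\big),
\]
and we identify $z\in\R^3$ with $\sum_jz_jE_j$.

\subsection{Notations}
We write $\jx=(1+|\xi|^2)^{1/2}$ and $|g|_{L^q_{\xi,b}}=|\jx^bg|_{L^q_\xi}$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2_\xi$. Convolution in $x$ is denoted by $*$. Duhamel integrals are denoted by
\[
 (H\star F)(t)=\int_0^tH(t-s)*F(s)\,ds .
\]
We fix a smooth even cutoff $\chi$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Its inverse Fourier transform is $\check\chi$. Put
\[
 T=1+t,\quad y_j=x-\la_jT,\quad \rho_j=1+\frac{|y_j|}{\sqrt T},\quad \rho=\min_j\rho_j,\quad
 \mu=\min\{\rho^{-1},\,T^{1/4}\rho^{-3/2}\}.
\]
The characteristic derivatives and the scaling field are
\begin{equation}\label{S}
 Z_j=\pa_t+\la_j\pa_x,\qquad S=T\pa_t+x\pa_x=TZ_j+y_j\pa_x .
\end{equation}
The wave profiles are
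\begin{gather*}
 \theta_j^\alpha=T^{-\frac\alpha2}\Big(1+\frac{|x-\la_jt|^2}{T}\Big)^{-N}\approx T^{-\frac\alpha2}\rho_j^{-2N},\qquad
 \psi_j^\alpha=(T+|x-\la_jt|^2)^{-\frac\alpha2}\approx T^{-\frac\alpha2}\rho_j^{-\alpha},\\
 \tilde\psi_j^{3/2}=(T^2+|x-\la_jt|^3)^{-\frac12}\approx\min\{T^{-1},T^{-\frac34}\rho_j^{-\frac32}\},\qquad
 \Psi_i=\psi_i^{3/2}+\sum_{j\ne i}\tilde\psi_j^{3/2}.
\end{gather*}
The speeds are distinct, so $\rho_i+\rho_j\gtrsim\sqrt T$ for $i\ne j$. Separating the cases $\rho=\rho_i$ and $\rho\ne\rho_i$ gives
\begin{equation}\label{Psi}
 \rho^{-2}\le\mu\le\rho^{-1},\qquad
 T^{-3/4}\rho_i^{-1}\rho^{-1/2}+T^{-1}\mu\lesssim\Psi_i\lesssim T^{-3/4}\rho^{-3/2}.
\end{equation}
Constants may depend on the fixed parameters and on $f_0$, but not on $\eps,t,x,\xi$.

\subsection{Review of previous works}
Kawashima, Matsumura and Nishida \cite{KMN} proved that the Boltzmann and Navier--Stokes equations are time-asymptotically equivalent in three dimensions. In one dimension the quadratic terms survive in the leading waves. For viscous conservation laws, these nonlinear diffusion waves were studied in integral norms by Kawashima \cite{Ka87} and pointwise by Liu and Zeng \cite{LZ}. The profiles $\Psi_i$ and $\mathcal P_i$ used here come from \cite{LZ}. Finer expansions for viscous flow are given in \cite{vBPW,Koike,LSWX}. For relaxation systems, Bianchini, Hanouzet and Natalini \cite{BHN} compared smooth solutions with the parabolic Chapman--Enskog system in $L^p$ norms.

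On the kinetic side, Liu and Yu \cite{LY} constructed the Green's function for hard spheres and introduced kinetic Burgers waves. Lee, Liu and Yu \cite{LLY} treated the linearized equation with hard potentials, where spatial decay costs velocity weight. Lin, Wang and Wu \cite{LWW} overcame this loss in three dimensions by an Enhanced Mixture Lemma and interpolation.

The two theorems below are due to Chang, Wang and Wu \cite{CWW}, whose proof is the only earlier one known to us. It starts from the decomposition of \cite{LWW}. It then estimates the wave interactions term by term, using integration by parts along characteristics and two tables of convolution bounds. It reaches the Navier--Stokes equations through two systems with artificial viscosity and the comparison in \cite[Remark~8.9]{LZ}. The contribution of the present paper is a simpler proof.

\subsection{Main results}
Throughout the paper we assume
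\begin{equation}\label{hyp}
\begin{gathered}
 \beta>\tfrac32+\gamma,\qquad N>4,\qquad N_0>2N(1-\gamma),\qquad 0<\delta_0<\tfrac14,\\
 f_0=0\ \text{ for }|x|\ge1,\qquad \jx^{\beta+N_0}f_0\in L^\infty_{x,\xi},
\end{gathered}
\end{equation}
and we set $M=N_0/(1-\gamma)>8$ and $\delta=\delta_0/4$. The solution of \eqref{BE} means the mild solution that is small in $L^\infty_{t,x}L^\infty_{\xi,\beta}$. It is unique by Lemma~\ref{lem:Gamma} and Gronwall's inequality, and the proofs below construct it.

Let $\G^t=e^{t(L-\xi^1\pa_x)}$, and let $\G_i^t$ be its $i$-th fluid branch, defined in \eqref{Gj}. As in \cite{CWW}, the leading fluid wave $\Phi=\sum_i\phi_iE_i$, the leading nonfluid wave $V^\perp$, the kinetic Burgers waves $\tilde\phi_i$ and the remainder $R$ are defined by
\begin{equation}\label{waves}
\begin{gathered}
 \Phi=\eps\Pz\G^tf_0+\Pz\G\star\Gamma(\Phi,\Phi),\qquad
 V^\perp=\eps\Po\G^tf_0+\Po\G\star\Gamma(\Phi,\Phi),\\
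 \tilde\phi_i=\big\langle\eps\G_i^tf_0+\G_i\star\Gamma(\tilde\phi_iE_i,\tilde\phi_iE_i),\,E_i\big\rangle,\qquad
 R=f-\Phi-V^\perp .
\end{gathered}
\end{equation}
With $R_i=\langle R,E_i\rangle$ we have $\Pz f=\sum_i(\phi_i+R_i)E_i$.

\begin{theorem}[Pointwise structure]\label{thm1}
Assume \eqref{hyp}, and let $\eps>0$ be sufficiently small. Then $|\pa_x^n\tilde\phi_i|\lesssim_n\eps\theta_i^{n+1}$ for all $n\ge0$. There are decompositions
\[
 \phi_i=\tilde\phi_i+V_{i,A}+V_{i,B},\qquad R_i=R_{i,A}+R_{i,B}
\]
such that, for $n=0,1$,
\begin{alignat*}{2}
 |V_{i,A}|&\lesssim\eps(T+|x|)^{-M},&\qquad |\pa_x^nV_{i,B}|&\lesssim\eps T^{-\frac n2}\Psi_i,\\
 |R_{i,A}|&\lesssim\eps^2(T+|x|)^{-M},&\qquad |\pa_x^nR_{i,B}|&\lesssim\eps^2T^{-\frac{1-\delta_0}4-\frac n2}\Psi_i .
\end{alignat*}
Moreover,
\begin{equation}\label{micro}
 |\Po f|_{L^\infty_{\xi,\beta}}\lesssim\eps\Big[(T+|x|)^{-M}+\sum_j\theta_j^2\Big]+\eps^2T^{-1/2}\sum_j\psi_j^{3/2}.
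\end{equation}
\end{theorem}

For the second theorem, put $\Lambda=\operatorname{diag}(\la_1,\la_2,\la_3)$, $\Gamma_{kl}=\Gamma(E_k,E_l)$ and
\[
 A_{ij}=\langle\Po\xi^1E_i,(-L)^{-1}\Po\xi^1E_j\rangle,\qquad
 B_i^{kl}=\langle L^{-1}\Po\xi^1E_i,\Gamma_{kl}\rangle,\qquad B_i(z,z)=\sum_{k,l}B_i^{kl}z_kz_l .
\]
The quadratic and the full Navier--Stokes systems are
\begin{align}
 \pa_t\om+\Lambda\pa_x\om&=A\pa_x^2\om+\pa_xB(\om,\om),\label{NSq}\\
 \pa_t\om^f+\pa_x\mathcal F(\om^f)&=\pa_x\big(\mathcal A(\om^f)\pa_x\om^f\big).\label{NSf}
\end{align}
Equation \eqref{NSf} is the physical compressible system for the perturbation of mass, momentum and energy, written in the basis $E_j$. As in \cite{CWW}, its smooth coefficients are matched to the collision operator:
\[
 \mathcal F(z)=\Lambda z-B(z,z)+O(|z|^3),\qquad \mathcal A(0)=A .
\]
Both systems have the initial value $\om_0=\eps\check\chi*\Pz f_0$. Define
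\begin{align*}
 \mathcal P_i={}&T^{-\frac14+\frac{\delta_0}2}\sum_j\Big[(T+y_j^2)^{-\frac34}+(T+|y_j|)^{-\frac12}(T+y_j^2)^{-\frac38}\Big]\\
 &+T^{-\frac12}|y_i|^{-1+\frac{\delta_0}2}\,\mathbf 1_{\{2\sqrt T/\delta_0\le|y_i|\le\delta_0T/2\}} .
\end{align*}

\begin{theorem}[Fluid approximation]\label{thm2}
Assume \eqref{hyp}, and let $\eps>0$ be sufficiently small. Then, for $i=1,2,3$, $t\ge0$ and $x\in\R$,
\begin{gather*}
 |\langle\Pz f,E_i\rangle-\om_i|+|\langle\Pz f,E_i\rangle-\om_i^f|\lesssim\eps\mathcal P_i,\\
 \|\langle\Pz f,E_i\rangle-\om_i\|_{L^1_x}+\|\langle\Pz f,E_i\rangle-\om_i^f\|_{L^1_x}\lesssim\eps T^{-\frac12+\frac{\delta_0}2}.
\end{gather*}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CWW}. There the velocity weight on $f_0$ is $\beta+2^k(N_0+\gamma)$ with a large integer $k$, and the bounds for $R_{i,B}$ and for the fluid error have additional nonnegative terms. The splitting into $A$- and $B$-parts is not unique, and ours is constructed differently.

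\subsection{Key ingredients and ideas of the proof}
Three observations shorten the argument.

First, the semigroup is split only once, as $\G=\sum_j\G_j+\D$. The damped part $\D$ is estimated with majorants in which $\rho$ is replaced by $\rho+\jx^{1-\gamma}$. Free transport and collisions both respect these majorants, so no weight is lost. Since $\D$ commutes with $\pa_x$ and decays exponentially, we never need it to be smoothing. Weights that mix position and velocity are familiar in this subject, see \cite{LLY,LLWW}. Our passage from $L^2$ to $L^\infty$ is the double Duhamel argument of Vidav and Guo \cite{Vidav,Guo}.

Second, the Navier--Stokes solution is an approximate solution of \eqref{BE}. We subtract the two Duhamel formulas, in the spirit of \cite{Ka87,BHN}. The leading symbols agree, and what is left is small enough to be estimated in absolute value. Theorem~\ref{thm2} then follows from one contraction, in a norm with no derivatives.

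Third, by \eqref{S} we have $y_i\pa_xu=Su-TZ_iu$. If $u$ is produced by a kernel of the $i$-th family, the right side obeys the same crude bound as $u$. Hence $\pa_xu$ gains a factor $\rho_i^{-1}$. This replaces all the cancellation arguments of \cite{CWW}. Using the scaling field to gain decay away from characteristics is an idea from the theory of wave equations \cite{KS}. From \cite{LWW,CWW} we keep the idea of separating a rough, rapidly decaying part from a smooth part. Here it is implemented by working in a sum of two Banach spaces.

We quote four classical results and state each where it is used: Grad's kernel bounds, the $L^2_\xi$ spectral decomposition, the Shizuta--Kawashima decay estimate, and Kawashima's small-data existence theorem. None of them gives spatial localization.

\subsection{Organization of the paper}
Section~\ref{sec:pre} contains the linear theory. Theorem~\ref{thm1} is proved in Section~\ref{sec:wave}. Theorem~\ref{thm2} is proved in Section~\ref{sec:fluid}, which does not depend on Section~\ref{sec:wave}. The Appendix proves the convolution lemma.

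\section{Preliminaries}\label{sec:pre}

\subsection{The collision operators}
The operator $L$ is self-adjoint and nonpositive, and $\Pz\Gamma=0$. By Grad's estimates \cite{Grad} (see also \cite[Section~2.1]{LWW}), $L=-\nu+K$, where $\nu\approx\jx^\gamma$ and $K$ has a symmetric kernel with
\begin{equation}\label{grad}
 |k(\xi,\xi_*)|\lesssim\frac{e^{-c|\xi-\xi_*|^2}}{|\xi-\xi_*|},\qquad
 \int|k(\xi,\xi_*)|\langle\xi-\xi_*\rangle^p\,d\xi_*\lesssim_p\jx^{-1}\quad(p\ge0).
\end{equation}
Thus $K$ maps $L^2_\xi$ to $L^\infty_\xi$. It also maps $L^q_{\xi,b}$ to $L^q_{\xi,b+1}$ for $q=2,\infty$ and all real $b$.

\begin{lemma}\label{lem:Gamma}
Let $\pi_1,\pi_2$ be nonincreasing functions of $|\xi|$ with $\pi_l(\xi/2)\lesssim\pi_l(\xi)$. If $|g|\le\pi_1$ and $|h|\le\pi_2$, then
\[
 |\Gamma(g,h)|\lesssim\nu\,\big(\pi_1(0)\pi_2+\pi_1\pi_2(0)\big).
\]
\end{lemma}
\begin{proof}
By conservation of energy, each of the four products in \eqref{Gamma} has a factor evaluated at a velocity of size at least $|\xi|/2$. Bound the other factor by its supremum. The remaining integral is $O(\nu)$.
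\end{proof}

In particular, $\Gamma_{kl}$ decays faster than every power of $\jx$.

\subsection{The fluid part of the linearized equation}
We use the following classical description of $\widehat\G(t,\eta)=e^{t(L-i\eta\xi^1)}$; see \cite{EP,YY,Zhong}.

\begin{proposition}\label{prop:spec}
For small real $\eta$, the operator $L-i\eta\xi^1$ has three eigenvalues $\sigma_j(\eta)=-i\la_j\eta-\eta^2d_j(\eta)$, with eigenvectors $e_j(\eta)$. The functions $d_j$ and $e_j$ are smooth, with values in $\mathbb C$ and $L^2_\xi$, and
\[
 d_j(0)=A_{jj}>0,\qquad e_j(0)=E_j,\qquad \Po e_j'(0)=iL^{-1}\Po\xi^1E_j,\qquad e_j(-\eta)=\overline{e_j(\eta)} .
\]
For small fixed $\eta_0>0$, define
\begin{equation}\label{Gj}
 \widehat\G_j(t,\eta)=\chi(\eta/\eta_0)\,e^{\sigma_j(\eta)t}\,e_j(\eta)\langle\,\cdot\,,e_j(-\eta)\rangle,\qquad
 \D^t=\G^t-\sum_j\G_j^t .
\end{equation}
Then $\|\widehat\D(t,\eta)\|_{L^2_\xi\to L^2_\xi}\lesssim e^{-ct}$, uniformly in $\eta\in\R$.
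\end{proposition}

The $e_j$ are also smooth with values in every $L^\infty_{\xi,b}$. To see this, differentiate $(\nu+i\eta\xi^1+\sigma_j)e_j=Ke_j$ in $\eta$, use induction on the order, and iterate the weight gain of $K$.

A \emph{symbol} is a smooth function $m(\eta,\tau)$ on $\R\times[0,\infty)$ that has compact support in $\eta$ and decreases rapidly in $\tau$ with all its derivatives. Its values may be scalars, vectors or operators. We write $H\in\K_i$ if
\[
 \widehat H(t,\eta)=e^{-i\la_i\eta t}\,m(\eta,\eta^2t)\quad\text{for a symbol }m .
\]

\begin{lemma}\label{lem:K}
Let $H\in\K_i$.
\begin{enumerate}
\item[(a)] $|\pa_x^nH|\lesssim_{n,p}T^{-(1+n)/2}\rho_i^{-p}$ for all $n,p\ge0$.
\item[(b)] $Z_iH\in\pa_x^2\K_i$ and $(t\pa_t+x\pa_x)H\in\K_i$.
\item[(c)] If $m(0,\tau)\equiv0$, then $H\in\pa_x\K_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $\eta\mapsto m(\eta,\eta^2t)$ for $t\le1$, and $z\mapsto m(z/\sqrt t,z^2)$ for $t\ge1$, are bounded in the Schwartz class. Fourier inversion gives (a). The two operators in (b) replace $m$ by $\eta^2\pa_\tau m$ and by $-(1+\eta\pa_\eta+\tau\pa_\tau)m$. In (c), $m/(i\eta)$ is a symbol by Taylor's formula.
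\end{proof}

We have $\G_j\in\K_j$, and at $\eta=0$ its symbol is
\begin{equation}\label{symbol0}
 e^{-A_{jj}\tau}E_j\langle\,\cdot\,,E_j\rangle .
\end{equation}
Both $\Po e_j(\eta)$ and $\langle e_j(\eta),E_i\rangle$, $i\ne j$, vanish at $\eta=0$. Therefore, for $i\ne j$,
\begin{equation}\label{gain}
 \G_j\Po,\ \ \Po\G_j,\ \ \langle\G_j\,\cdot\,,E_i\rangle\in\pa_x\K_j,\qquad\quad
 \Po\G_j\Po,\ \ \langle\G_j\Po\,\cdot\,,E_i\rangle\in\pa_x^2\K_j .
\end{equation}
All these kernels take $L^2_\xi$ into every $L^\infty_{\xi,b}$, or into scalars. So in estimates of $H\star F$, the source is measured in $L^2_\xi$ and the result decays faster than every power of $\jx$. We do not display this factor.

For $0<q<1$, put
\[
 W_j^q=T^{\frac12-q}\rho_j^{-2}+\psi_j^q\,\mathbf 1_{\{|x|\le10T\}} .
\]
This profile decreases as $q$ increases. Since $\rho_j\lesssim\sqrt T$ for $|x|\le10T$,
\begin{equation}\label{W}
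 W_j^q\lesssim T^{\frac12-q}\mu,\qquad \|W_j^q\|_{L^1_x}\lesssim T^{1-q}.
\end{equation}
The next lemma is proved in the Appendix. Its proof uses only absolute values.

\begin{lemma}[Convolution]\label{lem:conv}
Let $H\in\K_i$, $1\le a<\frac32$, and $|F|+T^{l/2}|\pa_x^lF|\le T^{-a}\varpi$. For $n=l$ or $n=l+1$, the quantity $T^{n/2}|\pa_x^nH\star F|$ is at most a constant times
\begin{enumerate}
\item[(i)] $W_i^{a-1/2}+T^{1-a}\sum_jW_j^{1/2}\lesssim T^{1-a}\mu$, if $\varpi=\rho^{-2}$;
\item[(ii)] $T^{1-a}\rho_i^{-p}$, if $\varpi=\rho_i^{-p}$ with $p\ge2$;
\item[(iii)] $T^{-1/4}\rho^{-1/2}$, if $a=1$ and $\varpi=\rho_j^{-2}$ with $j\ne i$.
\end{enumerate}
For $n=l+2$ and $\varpi=\rho^{-2}$, it is at most a constant times
\begin{enumerate}
\item[(iv)] $W_i^{a-1/2}+T^{3/2-a}\sum_jW_j^{1-\delta}\lesssim T^{1-a+\delta}\mu$.
\end{enumerate}
Also, if $|h|\le\langle x\rangle^{-p}$ with $p\ge2$, then $|\pa_x^nH(t)*h|\lesssim T^{-(1+n)/2}\rho_i^{-p}$ for all $n$.
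\end{lemma}

\subsection{The damped part}
Set
\[
 \zeta=\jx^{1-\gamma},\qquad \varrho=\rho+\zeta,\qquad \varrho_j=\rho_j+\zeta .
\]
Consider finite sums $w(t,x,\xi)$ of products of real powers of $T$, $\jx$, $\varrho$, $\varrho_j$ and $T+|x|+\zeta$. Write $w_0(t,x)=w(t,x,0)$. We call $w$ \emph{admissible} if $|\nu w|_{L^2_\xi}\lesssim w_0$ and $w_0(t,\cdot)\in L^2_x$.

Each listed factor and its reciprocal satisfy the following two inequalities, and hence so does $w$:
\begin{align}
 w(s,y,\xi_*)&\lesssim(1+|t-s|+|x-y|+|\xi-\xi_*|)^C\,w(t,x,\xi),\label{mod}\\
 w(t-\tau,x-\tau\xi^1,\xi)&\lesssim(1+\nu\tau)^C\,w(t,x,\xi),\qquad 0\le\tau\le t .\label{traj}
\end{align}
The second inequality is the reason for adding $\zeta$: the distance travelled is $\tau|\xi^1|\lesssim\zeta\nu\tau$.

\begin{lemma}\label{lem:D}
Let $w$ be admissible. If $|h|\le w|_{t=0}$ and $|F|\le\nu w$, then $|\D^th+\D\star F|\lesssim w$.
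\end{lemma}
\begin{proof}
Put $g=\D^th+\D\star F$. For $r\ge1$, let $g_<=g\mathbf 1_{\{|\xi|\le r\}}$ and $\Theta=|g_<|_{L^2_\xi}$.

\emph{Step 1: the local $L^2$ bound.} We claim that
\begin{equation}\label{L2loc}
 \|\Theta(t)\|_{L^2(x-1,x+1)}\lesssim_rw_0(t,x).
\end{equation}
The operator $\widehat\G(t,\eta)$ is a contraction on $L^2_\xi$. The identity
\[
 \widehat\G(t)=e^{-(\nu+i\eta\xi^1)t}+\int_0^t\widehat\G(t-s)Ke^{-(\nu+i\eta\xi^1)s}\,ds
\]
and the weight gain of $K$ show, by induction on $n$, that it is uniformly bounded on $L^2_{\xi,-n}$. Since $\pa_\eta\widehat\G(t)=-i\int_0^t\widehat\G(t-s)\xi^1\widehat\G(s)\,ds$, the operator $\pa_\eta^n\widehat\G:L^2_\xi\to L^2_{\xi,-n}$ has norm $O(T^n)$.

Let $v\in L^2_{x,\xi}$ be supported in $|x-y|\le1$. Plancherel's theorem, Lemma~\ref{lem:K}(a) for the $\G_j$, and Proposition~\ref{prop:spec} give
\[
 \|\jx^{-n}\langle x-y\rangle^n\D^tv\|_{L^2}\lesssim T^n\|v\|_{L^2},\qquad
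 \|\D^tv\|_{L^2}\lesssim e^{-ct}\|v\|_{L^2}.
\]
Take the geometric mean. The $L^2$ norm of $\D^tv$ on $(x-1,x+1)\times\{|\xi|\le r\}$ is then at most $C_{r,n}e^{-ct/2}T^{n/2}\langle x-y\rangle^{-n/2}\|v\|_{L^2}$. Cut $h$ and $F$ into pieces supported in unit intervals, take $n$ large, and sum using \eqref{mod}. This proves \eqref{L2loc}.

\emph{Step 2: the pointwise bound.} Define
\[
 \mathcal TF=\int_0^te^{-\nu\tau}F(t-\tau,x-\tau\xi^1,\xi)\,d\tau,\qquad
 \|g\|=\sup_{[0,t_0]\times\R\times\R^3}|g|/w .
\]
By \eqref{traj}, \eqref{mod} and \eqref{grad}, uniformly in $t_0$,
\begin{equation}\label{TK}
 \|\mathcal TF\|\lesssim\|\nu^{-1}F\|,\qquad \|Kg\|\lesssim\|\jx^{-1}g\| .
\end{equation}
Let $\Pi=\sum_j\G_j^0$, so that $\D^t=\G^t(I-\Pi)$. By Lemma~\ref{lem:K}(a) and \eqref{mod}, we have $|\Pi h|\lesssim w|_{t=0}$ and $|\Pi F|\lesssim w$. Hence $g=g_0+\mathcal TKg$ with $\|g_0\|\lesssim1$. The Volterra series of this equation shows that $\|g\|$ is finite. Iterate once and apply \eqref{TK} to the part $|\xi|>r$ of $g$:
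\[
 \|g\|\lesssim1+r^{-1}\|g\|+\|K\mathcal TKg_<\| .
\]
Fix $r$ so large that the middle term is absorbed.

By \eqref{grad} and the Cauchy--Schwarz inequality, $|Kg_<|\lesssim e^{-c|\xi|^2}\Theta$. In the next application of $K$, integrate out $\xi_*^2,\xi_*^3$ and write $v=\xi_*^1$. This gives
\[
 |K\mathcal TKg_<|\lesssim e^{-c|\xi|^2}\int_0^te^{-c\tau}\int_\R e^{-cv^2}\Theta(t-\tau,x-\tau v)\,dv\,d\tau .
\]
Apply Cauchy--Schwarz on unit intervals in $v$. By \eqref{L2loc} and \eqref{mod}, the inner integral is at most $C\tau^{-1/2}(1+\tau)^Cw_0(t,x)$. Thus $|K\mathcal TKg_<|\lesssim e^{-c|\xi|^2}w_0\lesssim w$.
\end{proof}

\section{Leading waves and remainder}\label{sec:wave}

\subsection{Function spaces}
In this section we use the admissible majorants
\[
 w=\jx^{-\beta-N_0-1}\varrho^{-2},\qquad w_A=\jx^{-\beta}(T+|x|+\zeta)^{-M},
\]
and the pointwise quantity
\[
 [g]=|g|+T^{1/2}|\pa_xg|+T|\pa_x^2g|+\jx^{-1}|Sg| .
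\]
Derivatives are weak derivatives. Four Banach spaces are defined by the following bounds, with the best constant as norm:
\[
 X_A:\ |g|\lesssim w_A,\qquad Y_A:\ |F|\lesssim\nu w_A,\qquad
 X_B^a:\ [g]\lesssim T^{-a}\rho w,\qquad Y_B^a:\ [F]\lesssim T^{-a}\nu w .
\]
Give $X^a=X_A+X_B^a$ and $Y^a=Y_A+Y_B^a$ the infimum norm. A scalar function $\phi$ is placed in these spaces as $\phi\sqrt{\mathcal M}$. The maps $\Pz$, $\Po$ and $\langle\cdot,E_i\rangle$ are bounded on $X^a$. For $a,a'\ge0$,
\begin{equation}\label{prod}
 \Gamma:X^a\times X^{a'}\to Y^{a+a'}\quad\text{is bounded.}
\end{equation}
Indeed, if both factors are of type $B$, use Leibniz' rule and Lemma~\ref{lem:Gamma} with the majorants $\rho w$ and $\jx\rho w$. These are comparable to $\rho^{-1}$ at $\xi=0$. If one factor is of type $A$, use $\pi_1=w_A$ and $\pi_2=\jx^{-\beta-N_0}=\jx^{-\beta}\zeta^{-M}$, and note that $\pi_1(0)\pi_2\lesssim w_A$.

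\begin{lemma}\label{lem:DX}
We have $\D^tf_0\in X_A$, and the maps $\D\star:Y_A\to X_A$ and $\D\star:Y_B^a\to X_B^a$ are bounded. If $\|F\|_{Y_B^a}\le1$, then $|\pa_x^n\D\star F|\lesssim T^{-a-n/2}w$ for $n\le2$.
\end{lemma}
\begin{proof}
Since $\D$ commutes with $\pa_x$, Lemma~\ref{lem:D} gives everything except the bound for $Sg$, where $g=\D\star F$ and $\|F\|_{Y_B^a}\le1$. By \eqref{S},
\[
 |Z_jF|\lesssim\nu\,T^{-a-1}(\jx+\varrho_j)w .
\]
The majorant $T^{-a-1}(\jx+\varrho_j)w$ is admissible, and at $t=0$ it dominates $F(0)$. By Lemma~\ref{lem:D}, it also dominates $Z_jg=\D^tF(0)+\D\star Z_jF$. At a given point choose $j$ with $\rho_j=\rho$. Then
\[
 |Sg|\le T|Z_jg|+|y_j\pa_xg|\lesssim T^{-a}(\jx+\varrho)w\lesssim T^{-a}\jx\rho w .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fluid}
Let $H\in\K_i$ and $u=H\star F$. If $1\le a<\frac32$ and $\|F\|_{Y^a}\le1$, then
\begin{enumerate}
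\item[(a)] $|\pa_x^nu|\lesssim T^{1-a-n/2}\mu$ for $n\le3$, and $\|\pa_xu\|_{X_B^{a-1/2}}+\|\pa_x^2u\|_{X_B^{a-\delta}}\lesssim1$;
\item[(b)] $|\pa_x^nu|\lesssim T^{1-a-n/2}\rho_i^{-1}\rho^{-1}$ for $n=1,2$.
\end{enumerate}
If instead $j\ne i$ and $|\pa_x^nS^kF|\lesssim_nT^{-1-n/2}\rho_j^{-2}$ for all $n$ and $k\le2$, then
\begin{enumerate}
\item[(c)] $|\pa_x^{n+1}u|\lesssim T^{-n/2}\Psi_i$ for $n\le2$, and $\|\pa_xu\|_{X_B^{3/4}}\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:K}(b), $Z_iH=\pa_x^2H'$ with $H'\in\K_i$, and $H_1=(t\pa_t+x\pa_x+2)H\in\K_i$. We have
\begin{align}
 Z_iu&=\pa_x^2H'\star F+H(0)*F(t),\label{Zu}\\
 Su&=H\star SF+H_1\star F+H(t)*F(0).\label{Su}
\end{align}
We use \eqref{Su} only for sources of type $B$. To prove it, differentiate
\[
 u(rt,rx)=r^2\int_0^t\!\!\int H\big(r(t-s),r(x-y)\big)F(rs,ry)\,dy\,ds
\]
at $r=1$, and add $\pa_tu=H\star\pa_tF+H(t)*F(0)$.

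\emph{Sources in $Y_A$.} Use Lemma~\ref{lem:K}(a) and the inequalities
\[
 T\le(1+t-s)(1+s),\qquad \rho_i(t,x)\lesssim(1+s+|y|)\,\rho_i(t-s,x-y).
\]
Since $M>8$, they give, for $n\le4$,
\[
 |\pa_x^nu|\lesssim T^{-\frac{1+n}2}\rho_i^{-2}\iint(1+s+|y|)^{\frac{1+n}2+2-M}\,dy\,ds\lesssim T^{-\frac{1+n}2}\rho_i^{-2}.
\]
The same bound holds for $H'\star F$. So \eqref{S} and \eqref{Zu} give $|S\pa_x^nu|\lesssim T^{-(1+n)/2}\rho_i^{-1}$ for $n=1,2$. These bounds imply (a) and (b).

\emph{Part (a) for $F\in Y_B^a$.} Lemma~\ref{lem:conv}(i) bounds $\pa_x^nu$ for $n\le3$, and part (iv) with $l=2$ bounds $\pa_x^4u$. Write $S\pa_x^nu=\pa_x^n(Su-nu)$ and insert \eqref{Su}. Then use (i) for $n=1$ and (iv) for $n=2$, both with $l=0$.

\emph{Parts (b) and (c).} Subtracting $T$ times \eqref{Zu} from \eqref{Su} gives
\begin{equation}\label{key}
 y_i\pa_xu=H\star SF+H_1\star F-T\pa_x^2H'\star F+H(t)*F(0)-TH(0)*F(t).
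\end{equation}
Differentiate this $n-1$ times and divide by $\sqrt T$. Estimate each Duhamel integral, and $\pa_x^{n-1}u$ and $\pa_x^nu$ themselves, by Lemma~\ref{lem:conv}. In case (b), part (i) of that lemma gives
\[
 \rho_i|\pa_x^nu|\lesssim T^{-n/2}\big(T^{1-a}\mu+T^{-1/2}\rho_i^{-2}+T^{1-a}\rho^{-2}\big)\lesssim T^{1-a-n/2}\rho^{-1},\qquad n=1,2 .
\]
In case (c), part (iii) gives
\[
 \rho_i|\pa_x^nu|\lesssim T^{-n/2}\big(T^{-1/4}\rho^{-1/2}+\rho_j^{-2}\big),\qquad n=1,2,3 .
\]
Since $\rho_i^{-1}\rho_j^{-2}\lesssim T^{-1/2}\rho^{-2}$, the pointwise bound in (c) follows from \eqref{Psi}. This argument used the hypothesis only for $k\le1$, so it also applies to $SF$. Then \eqref{Su} gives $|S\pa_xu|\lesssim\Psi_i\lesssim T^{-3/4}\rho^{-1}$.
\end{proof}

\begin{proposition}\label{prop:G}
Let $1\le a<\frac32$, $\Pz F=0$ and $\|F\|_{Y^a}\le1$.
\begin{enumerate}
\item[(i)] $\G\star F$ and $\G_j\star F$ are bounded in $X^{a-1/2}$. The functions $\Po\G\star F$ and $\langle(\G-\G_i)\star F,E_i\rangle$ are bounded in $X^{a-\delta}$.
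\item[(ii)] $\langle(\G-\G_i)\star F,E_i\rangle=v_A+v_B$, where $|v_A|\lesssim(T+|x|)^{-M}$ and, for $n=0,1$,
\[
 |\pa_x^nv_B|\lesssim T^{1-a-\frac n2}\Psi_i,\qquad
 |\pa_x^n\langle\G_i\star F,E_i\rangle|\lesssim T^{\frac54-a-\frac n2}\Psi_i .
\]
\item[(iii)] Each of $\Po\G^tf_0$ and $\langle(\G-\G_i)^tf_0,E_i\rangle$ lies in $X^1$. It is the sum of an element of $X_A$ and a function whose $n$-th $x$-derivative is $O(\sum_j\theta_j^{2+n})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from \eqref{gain}, Lemma~\ref{lem:DX} and Lemma~\ref{lem:fluid}(a).

For (ii), split $F=F_A+F_B$ with norms at most $2$ and put $v_A=\langle\D\star F_A,E_i\rangle$. The same three results give $|\pa_x^nv_B|\lesssim T^{-a-n/2}\mu$. Lemma~\ref{lem:fluid}(b) gives $|\pa_x^n\langle\G_i\star F,E_i\rangle|\lesssim T^{1/2-a-n/2}\rho_i^{-1}\rho^{-1}$. Now use \eqref{Psi}.

In (iii) the damped part lies in $X_A$. By \eqref{gain}, the other terms have the form $\pa_xH(t)*f_0$ with $H\in\K_j$. They are estimated by Lemma~\ref{lem:K}(a), and their $S$-derivatives by \eqref{S} and Lemma~\ref{lem:K}(b).
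\end{proof}

\subsection{Leading waves}
The equations for $\tilde\phi_i$ and $\Phi$ in \eqref{waves} are of Volterra type, so their locally bounded solutions are unique.

\begin{proposition}\label{prop:burgers}
For small $\eps$ and all $n,k\ge0$,
\[
 |\pa_x^nZ_i^k\tilde\phi_i|\lesssim_{n,k}\eps\theta_i^{1+n+2k}.
\]
\end{proposition}
\begin{proof}
By \eqref{gain}, $\phi=\tilde\phi_i$ solves $\phi=\eps H_0(t)*f_0+\pa_xH\star\phi^2$ with $H_0,H\in\K_i$. By Lemma~\ref{lem:conv}(ii), this is a contraction on a ball of radius $C\eps$ for the norm $\sup|\phi|/\theta_i^1$.

Next let $k=0$ and $n\ge1$, and assume the bound for lower orders. The quantity $I_n=\sup_{[0,t_0]\times\R}|\pa_x^n\phi|/\theta_i^{n+1}$ is finite, because all derivatives can be put on $H$. Split the time integral at $s=nt/(n+1)$ and use \eqref{A1}. On the first part, put the derivatives on $H$; this gives $O_n(\eps^2\theta_i^{n+1})$. On the second part, write
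\[
 \pa_x^n(\phi^2)=2\phi\,\pa_x^n\phi+O_n(\eps^2\theta_i^{n+2}),
\]
and note that $(1+s)^{-(n+1)/2}\le2T^{-(n+1)/2}$ there. Hence $I_n\le C_n\eps+C\eps I_n$ with $C$ independent of $n$. One choice of $\eps$ therefore gives $I_n\lesssim_n\eps$ for all $n$.

Finally, $\widehat\phi$ is supported in $|\eta|\le\eta_0$. Differentiating the equation in $t$ gives
\[
 Z_i\phi=\pa_x^2(h_1*\phi)+\pa_x(H(0)*\phi^2),
\]
where $\widehat h_1\in C_c^\infty$ equals $d_i$ on that interval. Convolution with a Schwartz function preserves the profiles, so induction on $k$ completes the proof.
\end{proof}

By \eqref{S}, it follows that $|\pa_x^nS^k\tilde\phi_j|\lesssim\eps T^{-(1+n)/2}\rho_j^{k-2N}$ for $k\le2$. Since $2N>8$, this has three consequences:
\begin{itemize}
\item $\tilde\Phi=\sum_j\tilde\phi_jE_j$ is $O(\eps)$ in $X_B^{1/2}$;
\item $\eps^{-2}\tilde\phi_j^2\Gamma_{jj}$ satisfies the hypothesis of Lemma~\ref{lem:fluid}(c);
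\item for $j\ne k$, $\tilde\phi_j\tilde\phi_k\Gamma_{jk}$ is $O(\eps^2)$ in $Y_B^{5/4}$, because $\rho_j\rho_k\gtrsim\sqrt T$.
\end{itemize}

\begin{proposition}\label{prop:V}
The function $V=\Phi-\tilde\Phi$ is $O(\eps)$ in $X^{3/4}$. Its components split as $V_i=V_{i,A}+V_{i,B}$, with the bounds of Theorem~\ref{thm1}.
\end{proposition}
\begin{proof}
Subtracting the equations in \eqref{waves}, we get
\begin{equation}\label{Veq}
 V_i=\Big\langle\eps(\G-\G_i)^tf_0+(\G-\G_i)\star\Gamma(\Phi,\Phi)+\G_i\star F_V+\sum_{j\ne i}\G_i\star(\tilde\phi_j^2\Gamma_{jj}),\ E_i\Big\rangle,
\end{equation}
where $\Phi=\tilde\Phi+V$ and
\[
 F_V=\sum_{j\ne k}\tilde\phi_j\tilde\phi_k\Gamma_{jk}+\Gamma(V,2\tilde\Phi+V).
\]
If $V\in X^{3/4}$, then $\Gamma(\Phi,\Phi)\in Y^1$ and $F_V\in Y^{5/4}$ by \eqref{prod}. Apply Proposition~\ref{prop:G}(i),(iii) to the first three terms of \eqref{Veq}, and Lemma~\ref{lem:fluid}(c) to the last. In $X^{3/4}$, the right side has norm at most $C\eps+C(\eps+\|V\|)^2$ and Lipschitz constant $C(\eps+\|V\|)$. So there is a fixed point of size $O(\eps)$.

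The splitting and its bounds now follow from \eqref{Veq}. Use Proposition~\ref{prop:G}(iii) for the first term, together with $\theta_j^2\lesssim T^{-1}\mu\lesssim\Psi_i$. Use Proposition~\ref{prop:G}(ii) with $a=1$ for the second term and with $a=\frac54$ for the third. Use Lemma~\ref{lem:fluid}(c) for the fourth.
\end{proof}

\subsection{The remainder}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Only $R$ and $\Po f$ remain. Since $\Phi$ is $O(\eps)$ in $X^{1/2}$, Proposition~\ref{prop:G} shows that $V^\perp$ is $O(\eps)$ in $X^{1-\delta}$. The remainder solves
\[
 R=\G\star F_R,\qquad F_R=\Gamma(V^\perp+R,\ 2\Phi+V^\perp+R).
\]
If $R\in X^{1-\delta}$, then $F_R\in Y^{3/2-\delta}$ by \eqref{prod}. By Proposition~\ref{prop:G}(i), this equation is a contraction on a ball of radius $C\eps^2$ in $X^{1-\delta}$. In particular $F_R$ is $O(\eps^2)$ in $Y^{3/2-\delta}$. Proposition~\ref{prop:G}(ii) with $a=\frac32-\delta$ gives
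\[
 |R_{i,A}|\lesssim\eps^2(T+|x|)^{-M},\qquad |\pa_x^nR_{i,B}|\lesssim\eps^2T^{-\frac14+\delta-\frac n2}\Psi_i\quad(n=0,1).
\]
These are the stated bounds, since $\delta=\delta_0/4$.

For \eqref{micro}, write $\Po f=\eps\Po\G^tf_0+\Po\G\star\Gamma(f,f)$. The first term is covered by Proposition~\ref{prop:G}(iii). Since $f-\tilde\Phi$ is $O(\eps)$ in $X^{3/4}$,
\[
 \Gamma(f,f)=\sum_j\tilde\phi_j^2\Gamma_{jj}+F,\qquad \|F\|_{Y^{5/4}}\lesssim\eps^2 .
\]
By \eqref{gain}, Lemma~\ref{lem:DX} and Lemma~\ref{lem:fluid}(b), the source $F$ contributes at most $C\eps^2[(T+|x|)^{-M}+T^{-5/4}\rho^{-2}]$. The source $\tilde\phi_j^2\Gamma_{jj}$ contributes:
\begin{itemize}
\item $O(\eps^2\theta_j^2)$ through $\Po\G_j$, by Lemma~\ref{lem:conv}(ii) with $n=2$ and $l=1$;
\item $O(\eps^2\theta_j^2)$ through $\Po\D$, by Lemma~\ref{lem:D} with the majorant $T^{-1}\jx^{-\beta}\varrho_j^{-2N}$;
\item $O(\eps^2T^{-1/2}\Psi_i)$ through $\Po\G_i$ with $i\ne j$, by Lemma~\ref{lem:fluid}(c).
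\end{itemize}
Both $T^{-5/4}\rho^{-2}$ and $T^{-1/2}\Psi_i$ are at most $CT^{-1/2}\sum_j\psi_j^{3/2}$. This proves \eqref{micro}.
\end{proof}

\section{Fluid approximation}\label{sec:fluid}

In this section $\om$ denotes the solution of either \eqref{NSq} or \eqref{NSf}. Both systems have the form
\begin{equation}\label{NS}
 \pa_t\om+\Lambda\pa_x\om-A\pa_x^2\om=\pa_x\mathcal N,\qquad \mathcal N=B(\om,\om)+\mathcal N' .
\end{equation}
Here $\mathcal N'=0$ for \eqref{NSq}. For \eqref{NSf}, $\mathcal N'$ is a smooth function of $(\om,\pa_x\om)$ with $|\mathcal N'|\lesssim|\om|^3+|\om||\pa_x\om|$. The initial value $\om_0$ is $O(\eps)$ in every Schwartz seminorm.

\subsection{The Navier--Stokes solutions}
We use two classical results.

The first concerns the linear system. The matrices $\Lambda$ and $A$ are symmetric and $A\ge0$. No eigenvector of $\Lambda$ lies in $\ker A$, because the $\la_j$ are distinct and $A_{jj}>0$. Under these conditions \cite{SK,UKS},
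\begin{equation}\label{SKest}
 \big|e^{-t(i\eta\Lambda+\eta^2A)}\big|\lesssim e^{-c\eta^2t/(1+\eta^2)} .
\end{equation}

The second is Kawashima's existence theorem \cite{Ka83,Ka87}. For each integer $s\ge2$, data that are small in $H^s$ give a unique solution $\om^f\in C([0,\infty);H^s)$ of \eqref{NSf}, and
\begin{equation}\label{Kaw}
 \sup_{t\ge0}\|\om^f(t)\|_{H^s}\lesssim\|\om_0\|_{H^s}.
\end{equation}

For small $\eta$, the matrix $\Lambda-i\eta A$ has simple eigenvalues $\la_j-i\eta A_{jj}+O(\eta^2)$. They and their projections are smooth in $\eta$. With a low-frequency cutoff as in \eqref{Gj}, the linear semigroup of \eqref{NS} therefore splits as
\[
 \widetilde\G=\sum_j\widetilde\G_j+\widetilde\D ,
\]
where $\widetilde\G_j\in\K_j$ has the same symbol \eqref{symbol0} as $\G_j$ at $\eta=0$.

The Fourier multiplier of $\widetilde\D^t$ is $O(e^{-ct})$ by \eqref{SKest}. Its $\eta$-derivatives of order at most $8$ are $O(T^8\langle\eta\rangle^8)$, by Duhamel's formula. Write $\widetilde\D^t=\mathcal Q(t)*(1-\pa_x^2)^5$. Fourier inversion gives $|\mathcal Q|\lesssim e^{-ct}$ and $|\mathcal Q|\lesssim T^8\langle x\rangle^{-8}$. Hence, with a smaller $c$,
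\begin{equation}\label{Q}
 |\mathcal Q(t,x)|\lesssim e^{-ct}\langle x\rangle^{-4}.
\end{equation}
For $s\le t$ we have $\rho(t,x)\lesssim(1+t-s)\langle x-y\rangle\rho(s,y)$. So the operator $\mathcal Q\star$ preserves the majorants $T^{-a}\rho^{-p}$ with $0\le p\le2$.

\begin{proposition}\label{prop:NS}
For small $\eps$, the solution $\om$ is global, and
\[
 |\om|+T^{1/2}|\pa_x\om|\lesssim\eps T^{-1/2}\rho^{-1},\qquad
 |\widetilde\D^t\om_0|+|\widetilde\D\star\pa_x\mathcal N|\lesssim\eps T^{-1}\rho^{-3/2}.
\]
\end{proposition}
\begin{proof}
On an interval $[0,t_0]$, let $I$ be the best constant in
\[
 |\om|+T^{1/2}|\pa_x\om|\le I\,T^{-1/2}\rho^{-1},
\]
and suppose that $I$ is small. We first claim that
\begin{equation}\label{Hs}
 \|\om(t)\|_{H^{67}}\lesssim\eps T^{1/4}.
\end{equation}
For \eqref{NSf} this follows from \eqref{Kaw}. For \eqref{NSq}, observe that $Az=0$ implies $\Po\xi^1z=0$, and hence $z\cdot B(\om,\om)=0$. Thus $B$ takes values in the range of $A$, and the dissipation absorbs the derivative in $\pa_xB$:
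\[
 \frac d{dt}\|\om\|_{H^{67}}^2\lesssim\|B(\om,\om)\|_{H^{67}}^2\lesssim\|\om\|_{L^\infty}^2\|\om\|_{H^{67}}^2\lesssim I^2T^{-1}\|\om\|_{H^{67}}^2 .
\]
This proves \eqref{Hs}. The same energy estimate gives local existence for \eqref{NSq}, and continuation for as long as $\om$ stays bounded.

Let $v=\om$ or $v=\pa_x\om$, and let $n\le13$. Interpolation between $L^\infty$ and $W^{65,\infty}$ on $[x-1,x+1]$ gives
\[
 |\pa_x^nv(x)|\lesssim\Big(\sup_{|y-x|\le1}|v(y)|\Big)^{4/5}\|\om\|_{H^{67}}^{1/5}.
\]
For $1\le l\le12$, each term of $\pa_x^l\mathcal N$ contains two factors of $\om$, at least one of them differentiated. Any further factors occur only for \eqref{NSf}, and are bounded by \eqref{Kaw}. Therefore
\[
 |\pa_x^l\mathcal N|\lesssim\big(I^2T^{-3/2}\rho^{-2}\big)^{4/5}\big(\eps T^{1/4}\big)^{2/5}\le\eps^{2/5}I^{8/5}\,T^{-1}\rho^{-3/2}.
\]
By \eqref{Q}, the same bound holds for $\widetilde\D\star\pa_x\mathcal N$ and for its $x$-derivative. The term $\widetilde\D^t\om_0$ and its derivative are $O(\eps e^{-ct}\langle x\rangle^{-4})$.

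The term $\widetilde\G_j^t\om_0$ is estimated by the last assertion of Lemma~\ref{lem:conv}. To $B(\om,\om)$ apply part (i) of that lemma with $a=1$ and $l=n-1$. To $\mathcal N'=O(I^2T^{-3/2}\rho^{-2})$ apply parts (i) and (iv) with $a=\frac32-\delta$ and $l=0$. We obtain
\[
 |\pa_x^n\widetilde\G_j\star\mathcal N|\lesssim I^2T^{-n/2}\rho^{-1},\qquad n=1,2 .
\]
Duhamel's formula now gives $I\lesssim\eps+I^2+\eps^{2/5}I^{8/5}$. By continuity in $t_0$, it follows that $I\lesssim\eps$.

This last step requires $I$ to be finite and continuous in $t_0$. To ensure this, first run the argument with $\rho^{-1}+\kappa$ in place of $\rho^{-1}$, where $\kappa>0$. Finiteness and continuity then follow from $\om\in C_tW^{1,\infty}_x$. The majorants of the sources acquire terms $O(\kappa^{3/2})$ that are constant in $x$. On a fixed bounded time interval they contribute $o(\kappa)$, so the same inequality for $I$ holds when $\kappa$ is small. Then let $\kappa\to0$.
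\end{proof}

\subsection{Comparison with the Boltzmann solution}
From now on, $w=\jx^{-\beta}\varrho^{-2}$. This majorant is admissible, and $|f_0|\lesssim w|_{t=0}$. Put
\[
 \mathcal E_i=T^{-1/2}W_i^{1-\delta}+T^{-1+\delta}\sum_jW_j^{1/2}+T^{-1}\rho^{-3/2}.
\]
By \eqref{W},
\begin{equation}\label{E}
 \mathcal E_i\lesssim T^{-1+\delta}\rho^{-1},\qquad \|\mathcal E_i\|_{L^1_x}\lesssim T^{-1/2+\delta}.
\end{equation}
We write $\|g\|_*$ for the best constant $C$ in the two bounds
\[
 |g|\le CT^{-1+\delta}\rho w,\qquad |\langle g,E_i\rangle|\le C\mathcal E_i\quad(i=1,2,3).
\]
This is the norm of a Banach space. Note that $\|g\|_*\lesssim1$ whenever $|g|\le T^{-1}w$.

\begin{lemma}\label{lem:cubic}
If $|F|\le T^{-3/2+\delta}\nu w$, then
\[
 \|\G\star\Po F\|_*+\sum_j\|\widetilde\G_j\star\pa_x\Pz F\|_*\lesssim1 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:D}, $|\D\star\Po F|\lesssim T^{-3/2+\delta}w$. Every other term has the form $\pa_xH\star F$, where $H\in\K_j$ and the symbol of $H$ at $\eta=0$ has range in $\mathbb CE_j$. Apply Lemma~\ref{lem:conv}(i) with $a=\frac32-\delta$, $n=1$ and $l=0$. It gives $|\pa_xH\star F|\lesssim\mathcal E_j$. By \eqref{E}, this proves the first bound in $\|\cdot\|_*$, and it also proves the second when $i=j$.

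If $i\ne j$, then $\langle H\,\cdot\,,E_i\rangle\in\pa_x\K_j$ by Lemma~\ref{lem:K}(c). Lemma~\ref{lem:conv}(iv) bounds this component by $CT^{-1+\delta}\sum_kW_k^{1-\delta}\lesssim\mathcal E_i$.
\end{proof}

\begin{proposition}\label{prop:cons}
The residual $e=\eps\G^tf_0+\G\star\Gamma(\om,\om)-\om$ satisfies $\|e\|_*\lesssim\eps$.
\end{proposition}
\begin{proof}
Let $B^{kl}=\sum_iB_i^{kl}E_i$. Inserting Duhamel's formula for \eqref{NS}, we get
\begin{align*}
 e={}&\sum_j\big(\eps\G_j^tf_0-\widetilde\G_j^t\om_0\big)
 +\sum_{j,k,l}\big(\G_j\Gamma_{kl}-\pa_x\widetilde\G_jB^{kl}\big)\star(\om_k\om_l)
 -\sum_j\widetilde\G_j\star\pa_x\mathcal N'\\
 &+\big(\eps\D^tf_0+\D\star\Gamma(\om,\om)\big)-\big(\widetilde\D^t\om_0+\widetilde\D\star\pa_x\mathcal N\big).
\end{align*}
We estimate the five groups in order.

In the first group, the two symbols agree at $\eta=0$, by \eqref{symbol0} and $\chi(0)=1$. By Lemma~\ref{lem:K}, this group is $O(\eps T^{-1}\rho^{-2})$.

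For the second group, Proposition~\ref{prop:spec} and $\Pz\Gamma_{kl}=0$ give
\[
 \langle\Gamma_{kl},e_j(-\eta)\rangle=i\eta B_j^{kl}+O(\eta^2).
\]
So both symbols equal $i\eta\,e^{-A_{jj}\tau}B_j^{kl}E_j$ to first order in $\eta$, and the difference of the kernels lies in $\pa_x^2\K_j$. By Proposition~\ref{prop:NS}, Lemma~\ref{lem:conv}(i) applies with $a=1$, $n=2$ and $l=1$. It bounds this group by $C\eps^2T^{-1}\sum_jW_j^{1/2}$.

The third group is covered by Lemma~\ref{lem:cubic}, since $|\mathcal N'|\lesssim\eps^2T^{-3/2}\rho^{-2}$.

The fourth group is $O(\eps T^{-1}w)$ by Lemma~\ref{lem:D}. The fifth is $O(\eps T^{-1}\rho^{-3/2})$ by Proposition~\ref{prop:NS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The function $f=\om+g$ solves \eqref{BE} if and only if
\begin{equation}\label{geq}
 g=e+\G\star\Gamma(g,2\om+g).
\end{equation}
We have $|\om|\lesssim\eps T^{-1/2}\rho w$ and $\rho w_0\approx\rho^{-1}$. Lemma~\ref{lem:Gamma} therefore gives
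\[
 |\Gamma(g,2\om+h)|\lesssim\|g\|_*\big(\eps+\|h\|_*\big)\,T^{-3/2+\delta}\nu w .
\]
By Lemma~\ref{lem:cubic} and Proposition~\ref{prop:cons}, the right side of \eqref{geq} is a contraction on a ball $\|g\|_*\le C\eps$. Thus
\[
 |\langle\Pz f,E_i\rangle-\om_i|\lesssim\eps\mathcal E_i
\]
for both fluid systems. The $L^1_x$ estimate follows from \eqref{E}.

It remains to check that $\mathcal E_i\lesssim\mathcal P_i$. The terms of $\mathcal E_i$ without an indicator are at most
\[
 CT^{-1+\delta}\rho^{-3/2}\approx T^{-1/4+\delta}\sum_j(T+y_j^2)^{-3/4}\le\mathcal P_i .
\]
On $|x|\le10T$ we have $|y_j|\lesssim T$, and so
\[
 T^{-1+\delta}\psi_j^{1/2}\lesssim T^{-1/4+\delta}(T+|y_j|)^{-1/2}(T+y_j^2)^{-3/8}\le\mathcal P_i .
\]
The last term to consider is $T^{-1/2}\psi_i^{1-\delta}$ on $|x|\le10T$. If $|y_i|\le2\sqrt T/\delta_0$, it is $O(T^{-1+\delta}\rho^{-3/2})$. If $|y_i|\ge\delta_0T/2$, it is $O(T^{-1+\delta}\psi_i^{1/2})$. Both of these have just been estimated. In between, it is bounded by a multiple of the last term of $\mathcal P_i$.
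\end{proof}

\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:conv}}
Fix $p\ge2$ and put $P_r(x)=r^{-1}(1+|x|/r)^{-p}$. Then $P_{r_1}*P_{r_2}\lesssim P_{r_1+r_2}$. For $|x|\le r_1+r_2$, bound the wider factor by its supremum. For larger $|x|$, one of the two arguments has size at least $|x|/2$, which gives the bound $C(r_1^{p-1}+r_2^{p-1})|x|^{-p}$.

Together with Lemma~\ref{lem:K}(a), and with $c=\la_j-\la_i$, this yields
\begin{equation}\label{A1}
 |\pa_x^nH(t-s)|*\big[(1+s)^{-1/2}\rho_j^{-p}(s)\big]\lesssim(1+t-s)^{-n/2}P_{\sqrt T}(y_i-cs).
\end{equation}
The case $s=0$ is the last assertion of the lemma.

For $0<q<1$, put
\[
 J_c(q,y)=\int_0^t(1+s)^{-q}P_{\sqrt T}(y-cs)\,ds .
\]
We have
\begin{alignat}{2}
 J_c(q,y)&\lesssim T^{\frac12-q}\big(1+|y|/\sqrt T\big)^{-p}&\qquad&\text{if $c=0$ or $|y|\ge6T$},\label{J1}\\
 J_c(q,y)&\lesssim\int_\R|z|^{-q}P_{\sqrt T}(y-z)\,dz\lesssim(\sqrt T+|y|)^{-q}&&\text{if }c\ne0.\label{J2}
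\end{alignat}
For \eqref{J1}, note that $|y-cs|\ge|y|/2$, since $|c|<3$. For \eqref{J2}, substitute $z=cs$ and rescale. When $p=2$, the two bounds show that $J_c(q,y_k)\lesssim W_k^q$ for all $c$ and $k$.

Now let $\varpi=\rho_j^{-p}$, and split the integral defining $\pa_x^nH\star F$ at $s=t/2$. On $[0,t/2]$, put all the derivatives on $H$. By \eqref{A1}, this part is at most
\[
 CT^{-n/2}J_c(a-\tfrac12,y_i).
\]
On $[t/2,t]$, put $l$ derivatives on $F$ and substitute $r=t-s$. Since $y_i-cs=y_j+cr+c$, this part is at most
\[
 CT^{\frac12-a-\frac l2}\int_0^t(1+r)^{-\frac{n-l}2}P_{\sqrt T}(y_j+cr)\,dr\lesssim T^{-\frac n2}
 \begin{cases}
 T^{1-a}J_{-c}(\frac12,y_j),& n-l\le1,\\[1mm]
 T^{\frac32-a}J_{-c}(1-\delta,y_j),& n-l=2.
 \end{cases}
\]
Part (ii) now follows from \eqref{J1}, and part (iii) from \eqref{J2}. The argument uses only the majorants of $F$ and $\pa_x^lF$, and $\rho^{-2}\le\sum_j\rho_j^{-2}$. Summing over $j$ with $p=2$ therefore gives (i) and (iv). \qed

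\end{document}
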